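# Extremal solitons and the Volterra operator: a short proof of Painlevé universality for the focusing NLS equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gkogkou, Mazzuca and McLaughlin proved that maximal-amplitude $N$-solitons of the focusing NLS equation with random sub-exponential eigenvalues converge, after rescaling, to a Painlevé III or Painlevé V rogue wave. We give a short self-contained proof. The solitons and their limits are values of one explicit, Lipschitz function of an operator on $L^2(0,1)$. For the limit, this operator is built from the Volterra operator. For the $N$-soliton, it is built from the trapezoidal approximation of the Volterra operator on a random mesh. Universality follows by subtracting the two operators. The proof needs only second moments and gives the optimal rate $N^{-1/2}$.

## 1. Introduction

### 1.1 Setting

We use the conventions of [GMM] for the equation
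$$i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0,\qquad (x,t)\in\mathbb R^2. \tag{NLS}$$
Write $\theta(z)=xz+tz^2$. For a scalar function $a(z)$, put
$$G_a(z)=\frac1{\sqrt2}\begin{pmatrix}1&a\,e^{-2i\theta}\\-a^{-1}e^{2i\theta}&1\end{pmatrix}.$$

**Extremal solitons.** For distinct points $\lambda_1,\dots,\lambda_N$ of the upper half-plane, let
$$a_\lambda(z)=\prod_{j=1}^N\frac{z-\lambda_j}{z-\bar\lambda_j},\qquad c_j=\frac1{a_\lambda'(\lambda_j)}=\frac{\prod_{k}(\lambda_j-\bar\lambda_k)}{\prod_{k\ne j}(\lambda_j-\lambda_k)}.$$
The *soliton problem* asks for a rational $2\times2$ matrix $M$ with $M(\infty)=I$. Its first column $M^{(1)}$ may have only simple poles at the $\lambda_j$, and its second column $M^{(2)}$ only simple poles at the $\bar\lambda_j$. The residues must satisfy
$$\operatorname{Res}_{\lambda_j}M^{(1)}=c_je^{2i\theta(\lambda_j)}M^{(2)}(\lambda_j),\qquad \operatorname{Res}_{\bar\lambda_j}M^{(2)}=-\bar c_je^{-2i\theta(\bar\lambda_j)}M^{(1)}(\bar\lambda_j). \tag{1}$$
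The extremal $N$-soliton is $\psi_N=2i\lim_{z\to\infty}zM_{12}$. Rescaling $z$ shows that multiplying all the $\lambda_j$ by $c>0$ replaces $\psi_N(x,t)$ by $c\,\psi_N(cx,c^2t)$.

**Limit profiles.** For $\mu>0$ and $\zeta\in\mathbb R$, let
$$a_{\mu,\zeta}(z)=\exp\Big(-2i\mu\int_0^1\frac{dr}{z+\zeta r}\Big).$$
This equals $e^{-2i\mu/z}$ if $\zeta=0$, and $\big(\frac{z+\zeta}{z}\big)^{-2i\mu/\zeta}$ otherwise. Fix a circle about $0$ of radius greater than $|\zeta|$, taking the unit circle if $|\zeta|<1$. The *model problem* asks for a matrix $R$, holomorphic off the circle and with continuous boundary values, such that
$$R_{\rm inside}=R_{\rm outside}\,G_{a_{\mu,\zeta}},\qquad R(\infty)=I.$$
Put $\Psi_{\mu,\zeta}=2i\lim_{z\to\infty}zR_{12}$. The profiles of [GMM] are $\Psi_{\rm III}=\Psi_{2,0}$ and $\Psi_{\rm V}=\Psi_{\mu,\zeta}$ with $0<\zeta<1$. (In [BLM, BM] the circle has the opposite orientation, which changes the sign of $\Psi_{\rm III}$.)

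**Operator notation.** In $L^2(0,1)$, let $\mathbf 1$ be the constant function $1$, and let $\mathbf 1^*f=\int_0^1f$. Let $Vf(r)=\int_0^rf$ be the Volterra operator. A function of $r$ also denotes the operator of multiplication by that function.

### 1.2 Results

**Theorem 1.** *Let $\mu>0$, $\zeta\in\mathbb R$ and $\lambda_j=-\zeta j+v_j+i\mu_j$. Suppose that the $\mu_j>0$ are i.i.d. with mean $\mu$ and finite variance $\sigma^2$, and that the $v_j$ are real random variables with $\mathbb E v_j^2\le\tau^2$.*

*(a) The model problem has a unique solution for every $(x,t)\in\mathbb R^2$, and*
$$\Psi_{\mu,\zeta}(x,t)=-4\mu\,\mathbf 1^*\big(e^{2i\theta(A)}+e^{2i\theta(A^*)}\big)^{-1}\mathbf 1,\qquad A=-\zeta r+2i\mu V. \tag{2}$$
*This function solves (NLS), and $\max|\Psi_{\mu,\zeta}|=-\Psi_{\mu,\zeta}(0,0)=2\mu$.*

*(b) For every realization, $\max|\psi_N|=|\psi_N(0,0)|=2\sum_{j=1}^N\mu_j$.*

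*(c) For each compact $K\subset\mathbb R^2$ there is a constant $C=C(K,\mu,\zeta,\sigma,\tau)$ such that, for all $N\ge1$,*
$$\mathbb E\sup_{(x,t)\in K}\Big|\frac1N\psi_N\Big(\frac xN,\frac t{N^2}\Big)-\Psi_{\mu,\zeta}(x,t)\Big|\le\frac C{\sqrt N}.$$

**Theorem 2.** *The function $\Psi_{\mu,\zeta}(\cdot,0)$ extends meromorphically to $\mathbb C$.*

*(a) If $\zeta\neq0$, then*
$$\Psi_{\mu,\zeta}(x,0)=\frac\kappa x\exp\Big(-\int_{s_0}^{2i\zeta x}\frac{u(s)}{1-u(s)}\,ds\Big), \tag{3}$$
*where $u$ is a meromorphic solution of the Painlevé V equation*
$$u_{ss}=\Big(\frac1{2u}+\frac1{u-1}\Big)u_s^2-\frac{u_s}s-\frac{2\mu^2}{\zeta^2}\frac{(u-1)^2}{s^2}\Big(u-\frac1u\Big)+\frac us-\frac{u(u+1)}{2(u-1)}. \tag{4}$$

*(b) We have $\Psi_{\rm III}(-s^2/8,0)=\kappa s^{-2}\exp\big(\int_{s_0}^s 2/u\big)$, where $u$ is a meromorphic solution of the Painlevé III equation*
$$u_{ss}=\frac{u_s^2}u-\frac{u_s}s+\frac4s+4u^3-\frac4u. \tag{5}$$

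*In each case $s_0$ is any point that is not a pole of the integrand, and $\kappa$ is fixed by the value of the profile at the origin.*

These statements contain both main theorems of [GMM, §2], since sub-exponential variables have finite second moments. Their Painlevé V theorem is the case $0<\zeta<1$. Their Painlevé III theorem is the case $\zeta=0$, applied to the eigenvalues $2\lambda_j/\mu$. By the scaling rule, part (c) then reads
$$\mathbb E\sup_K\Big|\frac2{N\mu}\psi_N\Big(\frac{2x}{N\mu},\frac{4t}{N^2\mu^2}\Big)-\Psi_{\rm III}(x,t)\Big|\le \frac C{\sqrt N}.$$
Formulas (3) and (4) correct a constant and resolve an ambiguous sign in [GMM]. The remark at the end of §5 shows that the correction is necessary.

### 1.3 Previous work and what is new

The Painlevé III profile was found by Suleimanov [Su] and by Bilman, Ling and Miller [BLM]. Bilman and Buckingham [BB] obtained it from solitons with a single pole of high order. Bilman and Miller [BM] study it in detail and give a Fredholm determinant formula at $t=0$. Theorem 2(b) is due to [BLM]. The sharp amplitude bound for $N$-solitons, which explains the word *extremal*, is in [G+].

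The universality theorems and the Painlevé V profile are due to Gkogkou, Mazzuca and McLaughlin [GMM]. They assume sub-exponential tails, and their argument gives the rate $N^{-\varepsilon}$ for every $\varepsilon<1/2$. I know of no other proof. The two proofs compare as follows.

| Step | In [GMM] | Here |
|---|---|---|
| Amplitude bound | Darboux iteration and a dictionary between norming constants | $p+p^{-1}\ge2$ |
| Solvability of the model problem | Fredholm index, boundary regularity, vanishing lemma | an explicit solution |
| Comparison with the limit | small-norm Riemann–Hilbert theory | the resolvent identity |
| Probability | Bernstein's inequality, an $\varepsilon$-net, estimates on exceptional events | Doob's inequality, with no exceptional events |

Operator formulas for NLS solutions are classical; see Marchenko [Ma] and Melnikov [Me]. For matrices, formula (7) below is, up to conventions, a special case of A. Sakhnovich's generalized Bäcklund–Darboux transformation [GKS, Sa]. The operators in §3 are Livšic's triangular models [Li], and $a_A$ below is his characteristic function. Section 5 is the standard isomonodromy argument [JM], also used in [BLM, GMM].

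What is new is formula (2) for the two profiles, and the observation that the triangular models converge *in operator norm* when the $j$-th soliton is given an interval of length proportional to $\mu_j$. This yields the short proof, the weaker hypotheses and the optimal rate.

No result from the works above is assumed. Beyond elementary analysis, we use Doob's $L^2$ inequality and, only to pass to complex $x$ in Theorem 2, the analytic Fredholm theorem.

## 2. One problem and its explicit solution

Let $a$ be holomorphic near $\infty$, with $a(\infty)=1$. Consider the following problem.

> $\mathcal P(a)$: find $M$, holomorphic near $\infty$ with $M(\infty)=I$, such that $H=MG_a$ extends to an entire function.

**Lemma 3.** *Problem $\mathcal P(a)$ has at most one solution, and any solution satisfies $\det M=\det H=1$. The soliton problem is equivalent to $\mathcal P(a_\lambda)$, and the model problem is equivalent to $\mathcal P(a_{\mu,\zeta})$.*

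*Proof.* Since $\det G_a=1$, the entire function $\det H$ equals $\det M$ near $\infty$. It is therefore $1$, by Liouville's theorem. Given a second solution $\tilde M$, the function $M\tilde M^{-1}=H\tilde H^{-1}$ is entire and tends to $I$, so $M=\tilde M$.

The columns of $\sqrt2\,MG_a$ are
$$M^{(1)}-a^{-1}e^{2i\theta}M^{(2)}\qquad\text{and}\qquad M^{(2)}+ae^{-2i\theta}M^{(1)}.$$
The function $1/a_\lambda$ has residue $c_j$ at $\lambda_j$ and vanishes at $\bar\lambda_j$. The function $a_\lambda$ has residue $\bar c_j$ at $\bar\lambda_j$ and vanishes at $\lambda_j$. So if $M$ has only the allowed poles, (1) says exactly that these columns are entire. Conversely, a solution of $\mathcal P(a_\lambda)$ continues as $HG_a^{-1}$, which has only the allowed poles.

For the model problem, the correspondence is $R=H$ inside the circle and $R=M=HG_a^{-1}$ outside. Starting from $R$, Morera's theorem shows that $H$ is entire. ∎

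If some $\lambda_j$ coincide, the $c_j$ are undefined, and we take $\mathcal P(a_\lambda)$ as the definition of $\psi_N$. Nothing below uses distinctness.

Call a bounded operator $A$ on $L^2(0,1)$ *admissible* if
$$A-A^*=2im\,\mathbf 1\mathbf 1^*\quad\text{for some } m=m_A>0.$$
For real $x,t$, put
$$U=e^{2i\theta(A)},\qquad \tilde U=e^{2i\theta(A^*)}=(U^*)^{-1},\qquad D=U+\tilde U.$$
The operator $D=\tilde U(1+U^*U)$ is invertible, and $D^*D=U^*U+2+(U^*U)^{-1}\ge4$. Hence
$$F:=D^{-1}\quad\text{satisfies}\quad\|F\|\le\tfrac12. \tag{6}$$
Define, for large $|z|$ in the second formula,
$$\psi_A(x,t)=-4m\,\mathbf 1^*F\mathbf 1,\qquad \frac1{a_A(z)}=1+2im\,\mathbf 1^*(z-A)^{-1}\mathbf 1. \tag{7}$$

**Proposition 4.** *Let $A$ be admissible.*

*(i) We have $|\psi_A|\le2m$ and $\psi_A(0,0)=-2m$.*

*(ii) For each compact $K$ there is $C=C(A,K)$ such that $\sup_K|\psi_B-\psi_A|\le C\|B-A\|$ for every admissible $B$.*

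*(iii) Problem $\mathcal P(a_A)$ has a solution, smooth in $(x,t)$, with $2i\lim zM_{12}=\psi_A$ and $2i\lim zM_{21}=\overline{\psi_A}$.*

*(iv) The function $\psi_A$ solves (NLS).*

*Proof.* (i) Use (6), and note that $F=\frac12$ at the origin.

(ii) Let $\delta=\|B-A\|$. Since $m_A=\operatorname{Im}(\mathbf 1^*A\mathbf 1)$, we have $|m_B-m_A|\le\delta$. So (6) gives
$$|\psi_B-\psi_A|\le2\delta+4m_A\|F_B-F_A\|.$$
If $\delta\ge1$, then $\|F_B-F_A\|\le1\le\delta$. If $\delta\le1$, then on $K$
$$\|F_B-F_A\|=\|F_B(D_A-D_B)F_A\|\le\tfrac14\|D_A-D_B\|\le C\delta,$$
because squaring and exponentiation are Lipschitz on bounded sets of operators.

(iii) Write $a=a_A$, and introduce the linear functionals
$$\ell=2im\,\mathbf 1^*(z-A)^{-1},\qquad \tilde\ell=2im\,\mathbf 1^*(z-A^*)^{-1}.$$
By definition $a^{-1}=1+\ell\mathbf 1$. The resolvent identity and admissibility give $\ell-\tilde\ell=(\ell\mathbf 1)\tilde\ell$. Therefore
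$$a\ell=\tilde\ell,\qquad a=1-\tilde\ell\mathbf 1.$$
We look for rows of $M$ of the form $(\epsilon_1+\ell f,\ \epsilon_2+\tilde\ell g)$, with $f,g\in L^2(0,1)$ independent of $z$. The preceding identities give
$$a(\epsilon_1+\ell f)=\epsilon_1+\tilde\ell(f-\epsilon_1\mathbf 1),\qquad a^{-1}(\epsilon_2+\tilde\ell g)=\epsilon_2+\ell(g+\epsilon_2\mathbf 1).$$

Let $\equiv$ denote equality modulo entire functions of $z$. If $k$ is entire and $B$ is bounded, then $(z-B)^{-1}(k(z)-k(B))$ is entire, as the power series of $k$ shows. Thus $e^{2i\theta}\ell\equiv\ell U$ and $e^{-2i\theta}\tilde\ell\equiv\tilde\ell U^*$. Consequently
$$\sqrt2\,(\epsilon_1+\ell f,\ \epsilon_2+\tilde\ell g)\,G_a\equiv\Big(\ell\big[f-U(g+\epsilon_2\mathbf 1)\big],\ \ \tilde\ell\big[g+U^*(f-\epsilon_1\mathbf 1)\big]\Big).$$
We have $(U+\tilde U)F=1$ and $(U^*+U^{-1})F^*=1$. Hence both square brackets vanish for each row of
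$$M=\begin{pmatrix}1+\ell\, UF\mathbf 1&\tilde\ell\, F\mathbf 1\\ \ell\, F^*\mathbf 1&1-\tilde\ell\, U^*F^*\mathbf 1\end{pmatrix}.$$
So $M$ solves $\mathcal P(a)$. The two limits follow because $z\ell$ and $z\tilde\ell$ tend to $2im\,\mathbf 1^*$.

(iv) We have
$$D_x=2i(AU+A^*\tilde U)=2i(UA+\tilde UA^*),\qquad D_{xx}=2iD_t=-4(AUA+A^*\tilde UA^*).$$
Both $UF\tilde U$ and $\tilde UFU$ equal $(U^{-1}+\tilde U^{-1})^{-1}=F^*$. It follows that $UFU=U-F^*$ and $\tilde UF\tilde U=\tilde U-F^*$. Multiplying out,
$$D_xFD_x-D_{xx}=4(A-A^*)F^*(A-A^*)=-16m^2\,\mathbf 1\mathbf 1^*F^*\mathbf 1\mathbf 1^*.$$
Differentiating $F=D^{-1}$ now gives
$$iF_t+\tfrac12F_{xx}=F(D_xFD_x-D_{xx})F=-16m^2\,F\mathbf 1\mathbf 1^*F^*\mathbf 1\mathbf 1^*F.$$
Applying $-4m\,\mathbf 1^*(\cdot)\mathbf 1$ yields (NLS). ∎

## 3. The two operators

Fix a realization of the eigenvalues, and put
$$m=\frac{\mu_1+\dots+\mu_N}N,\qquad r_j=\frac{\mu_1+\dots+\mu_j}{\mu_1+\dots+\mu_N},\qquad I_j=(r_{j-1},r_j).$$
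Thus $r_0=0$, $r_N=1$ and $m|I_j|=\mu_j/N$. For $r\in I_j$, define
$$\alpha(r)=\frac{\operatorname{Re}\lambda_j}N,\qquad V_Nf(r)=\frac{Vf(r_{j-1})+Vf(r_j)}2.$$
The integral kernel of $V_N$ equals $\frac12$ on the squares $I_j\times I_j$, and it agrees with the kernel of $V$ elsewhere. So $V_N+V_N^*=V+V^*=\mathbf 1\mathbf 1^*$. Hence the operators
$$A=-\zeta r+2i\mu V,\qquad A_N=\alpha+2imV_N$$
are admissible, with $m_A=\mu$ and $m_{A_N}=m$. From now on $A$ denotes this particular operator.

**Lemma 5.** *We have $a_A=a_{\mu,\zeta}$ and $a_{A_N}=a_{\lambda/N}$.*

*Proof.* Take $|z|$ large. Let $f=(z-A)^{-1}\mathbf 1$ and $\Phi=1+2i\mu Vf$, so that $\Phi(0)=1$ and $\Phi(1)=1/a_A(z)$. The equation for $f$ reads $(z+\zeta r)f=\Phi$. Thus $\Phi'=2i\mu\Phi/(z+\zeta r)$, which gives the first claim.

Similarly, let $f=(z-A_N)^{-1}\mathbf 1$ and $\Phi_j=1+2imVf(r_j)$, so that $\Phi_0=1$ and $\Phi_N=1/a_{A_N}(z)$. On $I_j$, the equation for $f$ reads $(z-\alpha)f=\frac12(\Phi_{j-1}+\Phi_j)$. Multiply by $2im$ and integrate over $I_j$ to get
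$$\Big(z-\frac{\operatorname{Re}\lambda_j}N\Big)(\Phi_j-\Phi_{j-1})=\frac{i\mu_j}N(\Phi_j+\Phi_{j-1}).$$
That is, $(z-\lambda_j/N)\Phi_j=(z-\bar\lambda_j/N)\Phi_{j-1}$, which gives the second claim. ∎

## 4. Proof of Theorem 1

By Lemmas 3 and 5 and Proposition 4(iii), the soliton and model problems are uniquely solvable, and
$$\Psi_{\mu,\zeta}=\psi_A,\qquad \frac1N\psi_N\Big(\frac xN,\frac t{N^2}\Big)=\psi_{A_N}(x,t).$$
Parts (a) and (b) now follow from Proposition 4(i) and (iv). By Proposition 4(ii), part (c) follows once we show that $\mathbb E\|A_N-A\|=O(N^{-1/2})$.

Let
$$\Delta=\frac1N\max_{j\le N}\Big|\sum_{k\le j}(\mu_k-\mu)\Big|,\qquad \eta=\frac1N+\frac{2\Delta}\mu.$$
Then $|m-\mu|\le\Delta$ and $|mr_j-\mu j/N|\le\Delta$, so $|r_j-j/N|\le2\Delta/\mu$. Hence every point of $I_j$ lies within $\eta$ of $j/N$. This gives
$$\|\alpha+\zeta r\|_\infty\le\frac{\max_j|v_j|}N+|\zeta|\eta,\qquad \|V_N-V\|\le\tfrac12\max_j|I_j|\le\eta.$$
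For the second bound, note that $V_N-V$ is block diagonal, with a kernel of modulus $\frac12$ on each $I_j\times I_j$. Since $\|V_N\|\le1$, we conclude that
$$\|A_N-A\|\le\frac{\max_j|v_j|}N+(|\zeta|+2\mu)\eta+2\Delta. \tag{8}$$

Doob's inequality states that $\mathbb E\max_{j\le N}S_j^2\le4\,\mathbb ES_N^2$ for a square-integrable martingale $S_j$. It gives $\mathbb E\Delta\le2\sigma/\sqrt N$. Also,
$$\mathbb E\max_j|v_j|\le\Big(\sum_j\mathbb Ev_j^2\Big)^{1/2}\le\tau\sqrt N.$$
Taking expectations in (8) completes the proof. ∎

**Remark (sharpness).** At the origin, the error in (c) is exactly $2|m-\mu|$. By the central limit theorem, the rate $N^{-1/2}$ cannot be improved when $\sigma>0$.

## 5. Proof of Theorem 2

Set $t=0$. Primes now denote $x$-derivatives, and $\sigma_3=\operatorname{diag}(1,-1)$.

**Meromorphy.** The analytic Fredholm theorem [RS, Theorem VI.14] states the following: if $T(x)$ is an entire family of compact operators and $1+T(x)$ is invertible for some $x$, then $(1+T(x))^{-1}$ is meromorphic on $\mathbb C$. Here
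$$D=2e^{2ixA}(1+T(x)),\qquad T(x)=\tfrac12e^{-2ixA}\big(e^{2ixA^*}-e^{2ixA}\big).$$
We have $T(0)=0$, and $T(x)$ is compact because $A-A^*$ has rank one. So $\Psi_{\mu,\zeta}(\cdot,0)$ is meromorphic, and so are the functions $u$ defined below. By the identity theorem, it suffices to verify (4) and (5) for small real $x\neq0$.

**Centering.** Let $h=\zeta/2$ and $A_0=A+h$, which is admissible. Put
$$y(x)=\psi_{A_0}(x,0)=e^{-i\zeta x}\,\Psi_{\mu,\zeta}(x,0),\qquad w=xy=-2\mu x+O(x^2).$$
The reflection $f(r)\mapsto f(1-r)$ is unitary, fixes $\mathbf 1$, and conjugates $A_0$ to $-A_0^*$. It therefore conjugates $e^{2ixA_0}+e^{2ixA_0^*}$ to its adjoint. Hence $y$ is real for real $x$.

**The Lax pair.** Let $M$ and $H$ be as in $\mathcal P(a)$, for $a(z)=a_{A_0}(z)=a_{\mu,\zeta}(z-h)$. We have $G_a=e^{-i\phi\sigma_3}G_0e^{i\phi\sigma_3}$, where $G_0$ is a constant matrix and
$$\phi=xz+\mu\int_0^1\frac{dr}{z-h+\zeta r},\qquad \phi_z=x-\frac\mu{z^2-h^2}.$$
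For large $|z|$, put $W=Me^{-i\phi\sigma_3}=He^{-i\phi\sigma_3}G_0^{-1}$. Then
$$\begin{aligned}Y&:=W_xW^{-1}=M_xM^{-1}-izM\sigma_3M^{-1},\\ L&:=(z^2-h^2)W_zW^{-1}=(z^2-h^2)M_zM^{-1}-i\big(x(z^2-h^2)-\mu\big)M\sigma_3M^{-1}.\end{aligned}$$
The same formulas hold with $H$ in place of $M$, and $H$ is smooth in $x$ by Cauchy's formula. So $Y$ and $L$ are entire in $z$. They are traceless because $\det W=1$.

Expanding at $\infty$ and using Proposition 4(iii), we find that they are polynomials:
$$Y=\begin{pmatrix}-iz&y\\-y&iz\end{pmatrix},\qquad L=\big(i\beta-ix(z^2-h^2)\big)\sigma_3+\begin{pmatrix}0&zw+p\\-zw+q&0\end{pmatrix},$$
for some smooth functions $\beta,p,q$ of $x$.

Equality of the mixed derivatives of $W$ gives $L_x=(z^2-h^2)Y_z+[Y,L]$. The coefficient of $z$ yields $p=q=\frac i2w'$. The constant term then yields
$$w''+\zeta^2w=-4\beta y,\qquad \beta'=yw'. \tag{9}$$
At $z=h$, the formula for $L$ in terms of $H$ reduces to $L=i\mu H\sigma_3H^{-1}$. So $\det L(h)=\mu^2$, that is,
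$$w'^2+\zeta^2w^2=4(\mu^2-\beta^2). \tag{10}$$

**Painlevé V.** Let $\zeta\ne0$, and put
$$s=2i\zeta x,\qquad \xi_\pm=w'\pm i\zeta w,\qquad u=\frac{\xi_+}{\xi_-}=1+s+O(s^2).$$
Then
$$\frac u{u-1}=\frac{w'+i\zeta w}{2i\zeta w}=\frac d{ds}\log\big(x\,\Psi_{\mu,\zeta}(x,0)\big).$$
This is (3). The exponential in (3) is independent of the path, because the integrand is a logarithmic derivative.

Since $y=(\xi_+-\xi_-)/s$, equations (9) and (10) become
$$\xi_\pm'=\pm i\zeta\xi_\pm-\frac{4\beta(\xi_+-\xi_-)}s,\qquad \beta'=\frac{\xi_+^2-\xi_-^2}{2s},\qquad \xi_+\xi_-=4(\mu^2-\beta^2).$$
Let $n=2i\beta/\zeta$, and let a dot denote $s\frac d{ds}=x\frac d{dx}$. These equations give
$$\dot u=su-n(u-1)^2,\qquad \dot n=\Big(\frac{n^2}2+\frac{2\mu^2}{\zeta^2}\Big)\Big(u-\frac1u\Big).$$
Differentiate the first equation, use the second, and substitute $n=(su-\dot u)/(u-1)^2$:
$$\begin{aligned}\ddot u+\frac{2\mu^2}{\zeta^2}(u-1)^2\Big(u-\frac1u\Big)&=su+s\dot u-\frac{2\dot u(su-\dot u)}{u-1}-\frac{(u+1)(su-\dot u)^2}{2u(u-1)}\\&=\Big(\frac1{2u}+\frac1{u-1}\Big)\dot u^2+su-\frac{s^2u(u+1)}{2(u-1)}.\end{aligned}$$
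As $\dot u=su_s$ and $\ddot u=s^2u_{ss}+su_s$, this is (4).

**Painlevé III.** Let $\zeta=0$, $\mu=2$ and $x=-s^2/8$. Define $u$ by $2/u=\frac d{ds}\log w$. This is the integral formula in (b).

The ratio $\rho=w/w'$ equals $-su/8$. By (9) and (10),
$$\rho'=1+\frac{4\beta\rho^2}x,\qquad \beta'=\frac{4\rho(4-\beta^2)}x.$$
In the variable $s$, these equations read
$$u_s=2-\frac us-\beta u^2,\qquad \beta_s=u(\beta^2-4).$$
Differentiate the first equation and eliminate $\beta$:
$$u_{ss}=-\frac{u_s}s+\frac u{s^2}+4u^3-\frac{(2-u/s)^2-u_s^2}u.$$
This is (5). ∎

**Remark (the constants in (3) and (4)).** The statement in [GMM, §2] has $-1/(2i\zeta)$ in front of the integral in (3), and $\pm\frac1{u-1}$ in (4). That prefactor must be a misprint. Suppose that (3) holds with prefactor $-c$. The simple zero of $x\Psi_{\mu,\zeta}(x,0)$ at $x=0$ forces $u=1+cs+O(s^2)$. The terms of order $s^{-1}$ in the equation then give
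$$\pm c-c+1-\frac1c=0.$$
The plus sign, which is the one in Painlevé V, gives $c=1$. The minus sign gives $c=(1\pm i\sqrt7)/4$. Neither allows $c=1/(2i\zeta)$.
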